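\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\Gal{{\rm Gal}}
\def\Hom{{\rm Hom}}
\def\inv{{\rm inv}}
\def\ord{{\rm ord}}
\def\Ad{{\mathbf A}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\G{{\mathbb G}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}

\title{Invertible functions and rational points\\ on toric fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=15pt
\maketitle

\begin{abstract}
\noindent We give a short proof of Skorobogatov's theorem on the
Brauer--Manin obstruction for pencils of torsors of a constant torus.
Rational points are obtained from an explicit formula, using
Tate--Nakayama duality and Harari's formal lemma but no descent theory.
\end{abstract}

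\section{Introduction}

Let $k$ be a number field. Consider a surjective morphism
$f:X\to\P^1_k$, where $X$ is smooth, proper and geometrically integral
over $k$. We assume that the generic fibre is geometrically integral and
birational over $k(t)$ to a torsor of $T\times_kk(t)$, for some
$k$-torus $T$.

A fibre is called {\em split} if one of its irreducible components of
multiplicity $1$ is geometrically irreducible. Take distinct closed points
$P_1,\ldots,P_r$ of $\A^1_k$ such that the fibres at all other closed
points of $\P^1_k$, including $\infty$, are split. Write $a_i\in k(P_i)$
for the value of $t$ at $P_i$. Choose any irreducible component $D_i$ of
multiplicity $1$ in the fibre at $P_i$ (there is always one, see \S3),
and let $k_i$ be the algebraic closure of $k(P_i)$ in $k(D_i)$.
To $\alpha=(\alpha_i)\in\prod_{i=1}^r k(P_i)^*$ we attach the subvariety
$W_\alpha$ of
$(\A^2_k\setminus\{(0,0)\})\times\prod_{i=1}^rR_{k_i/k}(\A^1_{k_i})$
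with equations
\begin{equation}
\alpha_i(u-a_iv)=N_{k_i/k(P_i)}(z_i),\qquad i=1,\ldots,r. \label{W}
\end{equation}
The purpose of this note is to give a simpler proof of the following
result of Skorobogatov \cite[Thm.~1.1]{Sk}.

\begin{theo} \label{main}
If the Hasse principle and weak approximation hold for all the varieties
$W_\alpha$, then $X(k)$ is dense in $X(\Ad_k)^\Br$.
\end{theo}

The theorem grew out of the descent theory of Colliot-Th\'el\`ene and
Sansuc \cite{CS} and its applications to norm equations
\cite{HBS, CHS, SchS}. The proof in \cite{Sk} first shows that the vertical
torsors over a suitable open subset of $X$ are birational to products
$W_\alpha\times Z$, where $Z$ is a $k$-torsor of $T$. This requires the
local description of torsors, a study of their degeneration, and the
computation of the units and the Picard group of $W_\alpha$. An adelic
point is then moved by Harari's formal lemma and lifted to a universal
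torsor by the main theorem of descent. Finally, the factor $Z$ is treated
by purity for the Brauer group and Sansuc's theorem \cite{San}.

More powerful descent theorems are now available, see \cite{Wei},
\cite{CDX}, \cite[Cor.~2.2]{HW20} and \cite{Tian}. Quoting them shortens
the second half of this argument, but one still has to construct and
identify the torsors and to deal with $Z$. The fibration theorems of
\cite{HW16, HWW} allow much more general fibres, but their hypotheses on
the auxiliary varieties concern the adelic topology rather than weak
approximation.

Our proof keeps the formal lemma. Its only other arithmetic input is
classical class field theory, on which the descent theorem and Sansuc's
theorem already depend. We introduce no auxiliary torsors and use nothing
about the geometry of $W_\alpha$. Instead, we specify a point of an affine
model $E$ of $X$ by the values of the invertible functions $h$, over a
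splitting field. An adelic point orthogonal to a certain finite subgroup
of $\Br(E)$ is approximated by a Galois equivariant homomorphism
$h\mapsto\rho(h)$ with global values. This need not be a point, because
the $\rho(t-a_i)$ need not satisfy the linear relations that hold among
the $t-a_i$. A solution of (\ref{W}) with $\alpha_i=\rho(t-a_i)^{-1}$
supplies the correction: the rational point is
$$h\longmapsto\rho(h)\prod_D z_D^{\ord_D(h)}.$$
Here $D$ runs through the geometric components of the $D_i$, with $z_D$
the corresponding conjugate of $z_i$, and through one component at
infinity, with $z_D=v$.

The same formula works over a projective space. Combined with the theorem
of Browning and Matthiesen \cite{BM}, it gives the unconditional results
\cite[Cor.~1.2, Prop.~3.4]{Sk} without a fibration theorem, see
Proposition \ref{higher}.

We construct $\rho$ in \S2 and prove Theorem \ref{main} in \S3.

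Several of the underlying ideas are known. Equivariant retractions of the
group of invertible functions are due to Colliot-Th\'el\`ene and Sansuc
\cite[\S\S2.2--2.3]{CS}, see also \cite[\S2]{HSk}, and the formula above
is modelled on their equations of torsors. The formal lemma plays the same
role as in \cite{CTSk, CHS, Sk}. Proposition \ref{retr} is a variant of
standard local-to-global statements for torsors of tori, compare
\cite[\S8]{San} and \cite[Thm.~2]{H08}. A related use of a finite subgroup
of the Brauer group of a family of torsors is made in \cite[\S3]{CWX}.
What we believe to be new is the direct passage from a retraction to a
rational point in the proof of Theorem \ref{main}.

\section{Values of invertible functions at an adelic point}

We denote places of $k$ by $w$. Let $\bar k$ be an algebraic closure of
$k$, and let $K\subset\bar k$ be a finite Galois extension of $k$ with
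group $G$. Write $I_K=(\Ad_k\otimes_kK)^*$ for the group of id\`eles and
$C_K=I_K/K^*$. Let $\bar I$ and $\bar C$ be the direct limits of these
groups over all $K$. For a homomorphism of abelian groups $\psi$ between
two multiplicatively written $G$-modules we define the $G$-equivariant
homomorphism $N\psi$ by
$$(N\psi)(h)=\prod_{g\in G}g\bigl(\psi(g^{-1}h)\bigr).$$

We shall use the following standard facts.

\smallskip

(A) We have $H^3(k,\bar k^*)=0$ and
$H^2(k,\bar I)=\bigoplus_w\Br(k_w)$. The composition of
$H^2(k,\bar I)\to H^2(k,\bar C)$ with the invariant map
$\inv:H^2(k,\bar C)\to\Q/\Z$ is the sum of the local invariants.
See \cite[\S\S7, 11]{Tate}.

\smallskip

(B) (Tate--Nakayama duality) Let $L$ be a $G$-module which is free of
finite rank over $\Z$. Then
$(\epsilon,\theta)\mapsto\inv(\epsilon_*\theta)$ is a perfect pairing of
finite groups
$$\bigl(\Hom_G(L,C_K)/N\Hom(L,C_K)\bigr)\times H^2(G,L)\longrightarrow\Q/\Z,$$
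where $\inv$ is applied after inflation. See \cite[Thm.~3.1.5]{NSW}.

\smallskip

(C) (Harari's formal lemma) Let $V$ be a dense open subset of a smooth,
proper, geometrically integral $k$-variety $X$, and let $B\subset\Br(V)$
be a finite subgroup. Then the closure of $V(\Ad_k)^B$ in $X(\Ad_k)$
contains $X(\Ad_k)^\Br$. See \cite[Cor.~2.6.1]{H94} and
\cite[Prop.~1.1]{CTSk}.

\medskip

Let $E$ be a smooth and geometrically integral $k$-variety such that
$L=K[E]^*/K^*$ is a free abelian group of finite rank. (This is automatic,
but in \S3 we shall have an explicit basis.) By a {\em retraction} we mean
a $G$-equivariant homomorphism $K[E]^*\to K^*$ which is the identity on
$K^*$. We regard homomorphisms defined on $L$ as homomorphisms on $K[E]^*$
that are trivial on $K^*$. If $S$ is a finite set of places of $k$, then
convergence {\em at} $S$ means convergence in $k_w\otimes_kK$ for each
$w\in S$.

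\begin{prop} \label{retr}
There is a finite subgroup $B\subset\Br(E)$ with the following property.
For any $M=(M_w)\in E(\Ad_k)^B$ and any finite set of places $S$ there are
retractions $\rho_n$ and homomorphisms $\psi_n:L\to I_K$, for $n\geq1$,
such that for every $h\in K[E]^*$ we have
\begin{equation}
h(M)=\rho_n(h)\cdot(N\psi_n)(h)\quad\text{in }I_K, \label{dec}
\end{equation}
and $\psi_n(h)\to1$ at $S$. In particular, $\rho_n(h)\to h(M)$ at $S$.
\end{prop}
{\em Proof.} The subgroup $F=\bar k^*\cdot K[E]^*$ of $\bar k[E]^*$ fits
into an exact sequence of Galois modules
$$1\to\bar k^*\to F\to L\to1.$$
As $H^3(k,\bar k^*)=0$, the inflation of each $\theta\in H^2(G,L)$ lifts
to a class $\tilde\theta\in H^2(k,F)$. Let $b_\theta$ be the image of
$\tilde\theta$ under the natural map $H^2(k,\bar k[E]^*)\to\Br(E)$.
The $b_\theta$ are finitely many torsion elements, so they generate a
finite group $B$.

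Let $M\in E(\Ad_k)^B$. Evaluation at $M$ is a map of Galois modules
$F\to\bar I$ which is the identity on $\bar k^*$ and sends $K[E]^*$ to
$I_K$. Modulo constants it gives an element
$\epsilon\in\Hom_G(L,C_K)$. The class $b_\theta(M_w)$ is obtained by
restricting a cocycle for $\tilde\theta$ to the decomposition group at $w$
and evaluating it at $M_w$. Thus the image of $\tilde\theta$ in
$H^2(k,\bar I)$ is $(b_\theta(M_w))_w$, and (A) gives
$$\inv(\epsilon_*\theta)=\sum_w\inv_w\,b_\theta(M_w)=0
\quad\text{for all }\theta\in H^2(G,L).$$
By (B) we have $\epsilon=N\psi$ for some homomorphism $\psi:L\to C_K$.

We lift $\psi$ to $\psi_n:L\to I_K$ by choosing id\`eles that represent
its values on a basis of $L$. Since $K^*$ is dense in
$\prod_{w\in S}(k_w\otimes_kK)^*$, these id\`eles can be chosen so as to
tend to $1$ at $S$ when $n\to\infty$. Now define $\rho_n$ by (\ref{dec}).
It is equivariant and is the identity on $K^*$. It takes values in $K^*$
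because $\epsilon=N\psi$. $\Box$

\section{Rational points on toric fibrations}

We return to the notation of \S1. Let us recall why the components $D_i$
exist. Over $\bar k(t)$ the torsor is trivial by Hilbert's theorem 90, so
its rational points are Zariski dense, and $f$ has a rational section over
$\bar k$. By properness this section is defined at all points of
codimension $1$. Since $X$ is smooth and the differential of $f$ is
surjective along the section, the fibres at these points have non-empty
smooth locus.

\medskip

\noindent{\em Proof of Theorem} \ref{main}. The given torsor over $k(t)$
extends to a $T$-torsor $E\to U$ over a dense open set
$U\subset\A^1_k\setminus\{P_1,\ldots,P_r\}$. Then $E$ is an affine variety
birational to $X$ over $\P^1_k$. We may assume that
$U=\A^1_k\setminus\{P_1,\ldots,P_r\}$. Indeed, any other point of
$\A^1_k\setminus U$ has a split fibre, so it can be added to the $P_i$
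with $k_i=k(P_i)$. The new equation in (\ref{W}) is
$z_i=\alpha_i(u-a_iv)$, so $W_\alpha$ is unchanged up to isomorphism.
We also choose a geometrically irreducible component $D_0$ of multiplicity
$1$ in the fibre at $\infty$, and put $k_0=k$.

Fix $k$-embeddings of the fields $k_i$ into a finite Galois extension $K$
of $k$ that splits $T$. Let $G=\Gal(K/k)$, and let $A\subset K$ be the set
of all conjugates of $a_1,\ldots,a_r$. As $\Pic(U_K)=0$, we have
$E_K\simeq U_K\times\G_m^d$ over $U_K$, where $d=\dim T$. Thus
\begin{equation}
K[E]=K\bigl[t,\ (t-a)^{-1}\ (a\in A),\ x_1^{\pm1},\ldots,x_d^{\pm1}\bigr],
\label{ring}
\end{equation}
and the functions $t-a$ and $x_j$ form a basis of $L=K[E]^*/K^*$.

\begin{lem} \label{point}
Let $\varphi$ be a retraction. Suppose that for some $\tau\in k$ we have
$\varphi(t-a_i)=\tau-a_i$ for $i=1,\ldots,r$. Then there is a point
$Q\in E(k)$ such that $t(Q)=\tau$ and $h(Q)=\varphi(h)$ for all
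$h\in K[E]^*$.
\end{lem}
{\em Proof.} By equivariance $\varphi(t-a)=\tau-a$ for all $a\in A$; in
particular, $\tau\notin A$. By (\ref{ring}) there is a point $Q\in E(K)$
with coordinates $t=\tau$ and $x_j=\varphi(x_j)$. Evaluation at $Q$ agrees
with $\varphi$ on $K^*$, on the $t-a$ and on the $x_j$, hence on $K[E]^*$.
It therefore commutes with $G$ on $K[E]^*$, and also on $t$. These
elements generate the ring $K[E]$, so $Q$ is fixed by $G$. $\Box$

\medskip

Since $k_i$ is algebraically closed in $k(D_i)$, each factor of
$$k(D_i)\otimes_kK=\prod_{\sigma}k(D_i)\otimes_{k_i,\sigma}K$$
is a field, where $\sigma$ runs through the $k$-embeddings $k_i\to K$.
Thus the irreducible components $D_{i,\sigma}$ of $D_i\times_kK$ are
indexed by these embeddings, and $gD_{i,\sigma}=D_{i,g\sigma}$ for
$g\in G$. Each $D_{i,\sigma}$ is a prime divisor on the smooth variety
$X_K$, so it defines a valuation $\ord_{i,\sigma}$ of $K(X)=K(E)$.
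For $z=(z_0,\ldots,z_r)\in\prod_{i=0}^rk_i^*$ and $h\in K[E]^*$ put
\begin{equation}
\chi_z(h)=\prod_{i=0}^r\ \prod_{\sigma:k_i\to K}
\sigma(z_i)^{\ord_{i,\sigma}(h)}. \label{chi}
\end{equation}

\begin{lem} \label{mono}
The homomorphism $\chi_z:K[E]^*\to K^*$ is $G$-equivariant and trivial on
$K^*$. For $i=1,\ldots,r$ we have
$\chi_z(t-a_i)=N_{k_i/k(P_i)}(z_i)/z_0$.
\end{lem}
{\em Proof.} Constants have valuation $0$, and equivariance follows from
$\ord_{i,g\sigma}(gh)=\ord_{i,\sigma}(h)$. As $X_K\to X$ is \'etale, each
$D_{j,\sigma}$ has multiplicity $1$ in its fibre, which is the fibre at
$\sigma(a_j)$ if $j\geq1$ and at $\infty$ if $j=0$. Hence
$\ord_{j,\sigma}(t-a_i)$ equals $-1$ if $j=0$, equals $1$ if $j=i$ and
$\sigma(a_i)=a_i$, and equals $0$ otherwise. The condition
$\sigma(a_i)=a_i$ says that $\sigma$ is a $k(P_i)$-embedding, which gives
the formula. $\Box$

\bigskip

\noindent{\em End of proof of Theorem} \ref{main}. Let $B\subset\Br(E)$
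be as in Proposition \ref{retr}, and let $V$ be a common dense open subset
of $X$ and $E$. By (C) it is enough to approximate a given point
$M=(M_w)\in V(\Ad_k)^B$ by points of $V(k)$ at a given non-empty finite set
of places $S$. Take $\rho_n$ and $\psi_n$ from Proposition \ref{retr}.

For $i=1,\ldots,r$ the function $t-a_i$ is fixed by $H_i=\Gal(K/k(P_i))$.
Hence
$$\alpha_{i,n}=\rho_n(t-a_i)^{-1}$$
lies in $k(P_i)^*$. Let $R_i\subset G$ be a set of representatives of the
cosets $H_ig$. Grouping the factors of $N\psi_n$ by these cosets we get
$$(N\psi_n)(t-a_i)=N_{K/k(P_i)}(y_{i,n}),\quad\text{where}\quad
y_{i,n}=\prod_{g\in R_i}g\bigl(\psi_n(t-g^{-1}a_i)\bigr)\in I_K.$$
The id\`eles $\zeta_{i,n}=N_{K/k_i}(y_{i,n})$ of $k_i$ tend to $1$ at $S$,
and (\ref{dec}) for $h=t-a_i$ becomes
$$\alpha_{i,n}\bigl(t(M)-a_i\bigr)=N_{k_i/k(P_i)}(\zeta_{i,n}).$$
So the components of $(t(M),1,\zeta_{1,n},\ldots,\zeta_{r,n})$ are points
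of $W_{\alpha_n}$ over all the completions of $k$, where
$\alpha_n=(\alpha_{i,n})_i$.

By hypothesis, $W_{\alpha_n}$ has a $k$-point
$(u_n,v_n,z_{1,n},\ldots,z_{r,n})$ within distance $1/n$ of these local
points for $w\in S$. Distances are measured in the ambient affine space,
which does not depend on $n$. Therefore
\begin{equation}
u_n\to t(M),\qquad v_n\to1,\qquad z_{i,n}\to1\qquad\text{at }S.
\label{lim}
\end{equation}
For large $n$ the entries of $z_n=(v_n,z_{1,n},\ldots,z_{r,n})$ are
non-zero. By Lemma \ref{mono} the product $\varphi_n=\rho_n\chi_{z_n}$ is
a retraction, and (\ref{W}) gives
$$\varphi_n(t-a_i)=\frac{N_{k_i/k(P_i)}(z_{i,n})}{\alpha_{i,n}v_n}
=\frac{u_n}{v_n}-a_i.$$
Lemma \ref{point} now produces a point $Q_n\in E(k)$ with coordinates
$$t(Q_n)=u_n/v_n,\qquad x_j(Q_n)=\rho_n(x_j)\chi_{z_n}(x_j).$$
At $S$ we have $\rho_n(x_j)\to x_j(M)$, while (\ref{chi}) and (\ref{lim})
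show that $\chi_{z_n}(x_j)\to1$ and $u_n/v_n\to t(M)$. The functions
$t,x_1,\ldots,x_d$ embed $E_K$ into $\A^{d+1}_K$, so $Q_n\to M_w$ in
$E(k_w)$ for every $w\in S$. Finally, $V(k_w)$ is open in $E(k_w)$, so
$Q_n\in V(k)\subset X(k)$ for large $n$. $\Box$

\medskip

\noindent{\bf Remark}. For the conic bundle
$N_{K/k}(x)=c\prod_{i=1}^r(t-a_i)$, where $K/k$ is quadratic, $a_i\in k$
and $r$ is even, the construction reduces to the classical substitution
$t=u/v$, $x=\rho(x)z_1\cdots z_r/v^{r/2}$.

\medskip

We finish with a direct proof of \cite[Prop.~3.4]{Sk}. The case $m=1$ is
\cite[Cor.~1.2]{Sk}.

\begin{prop} \label{higher}
Let $f:X\to\P^m_\Q$ be a surjective morphism from a smooth, proper,
geometrically integral variety, with generic fibre birational to a torsor
of a torus defined over $\Q$. Suppose that the points of codimension $1$
with non-split fibre are the generic points of finitely many hyperplanes
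defined over $\Q$. Then every point of $X(\Ad_\Q)^\Br$ is a limit of
rational points.
\end{prop}
{\em Proof.} Choose coordinates $(u_0:\ldots:u_m)$ so that the fibre at
the generic point of $P_0=\{u_0=0\}$ is split, and put
$t=(u_1/u_0,\ldots,u_m/u_0)$. The torsor extends to $E\to U$, where $U$ is
the complement of a union of distinct prime divisors $P_0,\ldots,P_r$.
Above the generic point of each $P_i$ choose a component $D_i$ of
multiplicity $1$, geometrically irreducible if the fibre is split. Let
$l_i\subset k_i$ be the algebraic closures of $\Q$ in the function fields
of $P_i$ and $D_i$. The inclusion $l_i\subset\Q(P_i)$ singles out a
geometrically irreducible component of $P_i\times_\Q l_i$; let
$F_i\in l_i[u_0,\ldots,u_m]$ be its equation.

We still have $\Pic(U_K)=0$, and $K[U]^*/K^*$ is freely generated by the
conjugates of the $F_i(1,t)$ for $i\geq1$. So the proof of Theorem
\ref{main} applies with $l_i$, $F_i(1,t)$ and $u_0$ in place of $k(P_i)$,
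$t-a_i$ and $v$. The condition in Lemma \ref{point} becomes
$\varphi(F_i(1,t))=F_i(1,\tau)$ with $\tau\in\Q^m$, the denominator in
Lemma \ref{mono} becomes $z_0^{\deg F_i}$, and the auxiliary varieties are
$$\alpha_iF_i(u_0,\ldots,u_m)=N_{k_i/l_i}(z_i)\neq0,\qquad i=1,\ldots,r.$$
When $k_i=l_i$ we eliminate $z_i$, which leaves only an open condition.
In the remaining equations $l_i=\Q$ and the $\alpha_iF_i$ are pairwise
non-proportional linear forms in at least two variables. Browning and
Matthiesen \cite[Thm.~1.3]{BM} proved the Hasse principle and weak
approximation for any variety given by such a system. These two
properties together pass to open subsets. $\Box$

\end{document}
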